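\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\outdeg}{outdeg}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Canonical representatives in arbitrary degree]{Canonical representatives and canonical linear series on tropical curves in arbitrary degree}
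\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a tropical curve $\Gamma$ of genus $g$, each divisor class of degree $g$ contains exactly one break divisor. We extend this theorem of Mikhalkin--Zharkov and An--Baker--Kuperberg--Shokrieh to every degree $d\ge g$: each class has a canonical effective representative, which needs no base point and varies continuously with the class and with the metric. For $d<g$, we show that the effective classes admit a continuous choice of effective representatives if and only if $d$ is less than the cyclic edge connectivity of $\Gamma$. Finally, we extend the canonical representative to a canonical flag of tropical linear series of dimensions $0,1,\dots,d-g$. Its largest member consists of the divisors containing a break divisor, and it is the only continuous choice of a series of dimension $d-g$ in each class.
\end{abstract}

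\maketitle

\section{Introduction}

Let $\Gamma$ be a metric graph of genus $g$, and let $\pi_d:\Div^d_+(\Gamma)\to\Pic^d(\Gamma)$ be the Abel--Jacobi map. Its image $W_d$ is all of $\Pic^d(\Gamma)$ when $d\ge g$. Mikhalkin and Zharkov \cite{MZ08} found that $\pi_g$ has a canonical continuous section, whose values are the \emph{break divisors}. An, Baker, Kuperberg, and Shokrieh \cite[Theorems 1.1 and 1.3]{ABKS14} proved this combinatorially and obtained a version for finite graphs.

\medskip

Several extensions to other degrees are known. Abreu and Pacini \cite{AP20} show that every class contains a unique \emph{quasistable} divisor. This divisor depends on a polarization and a base point; the base point can be dropped in nondegenerate cases, such as the canonical polarization with $\gcd(d-g+1,2g-2)=1$. The \emph{polystable} divisors of \cite{AAPT19,CPS23} need no base point, but in general only their combinatorial type is determined by the class. For $d<g$, Gross, Shokrieh, and T\'othm\'er\'esz \cite{GST22} show that every class in $W_d$ contains a \emph{semibreak divisor}, that is, an effective divisor contained in a break divisor. They prove that it is unique when $\Gamma$ is $(d+1)$-edge connected, and that it need not be unique in general.

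In this paper we determine all pairs $(\Gamma,d)$ for which $\pi_d$ has a continuous section over $W_d$, and we construct a canonical section for each such pair. We then treat the same problem for linear series in degree $d\ge g$.

\medskip

By a \emph{subgraph} of $\Gamma$ we mean a closed subset $A$ with finitely many components. We write $\ell(A)$ for its length and $\chi(A)$ for its Euler characteristic, and following \cite{ABKS14} we put $\chi(A,D)=\chi(A)+\deg(D|_A)$. Call a divisor $D$ of degree $d\ge g$ \emph{equitable} if
\[
\chi(A,D)\ \ge\ (d-g+1)\,\frac{\ell(A)}{\ell(\Gamma)}\qquad\text{for every subgraph }A.
\]
For a divisor supported at points of valence two, this means that it consists of $d$ distinct points which cut $\Gamma$ into $d-g+1$ trees of equal length (Proposition~\ref{prop:cut}). The equitable divisors of degree $g$ are the break divisors, so the case $d=g$ of our first result is \cite[Theorem 1.1]{ABKS14}.

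\begin{theorem}\label{thm:A}
Let $d\ge g$. Each class $L\in\Pic^d(\Gamma)$ contains exactly one equitable divisor $\sigma(L)$. This divisor is effective, and $\sigma$ is a continuous section of $\pi_d$.
\end{theorem}

The definition involves no choices, so $\sigma$ commutes with isometries. It is also continuous in the edge lengths, even when edges are contracted (Proposition~\ref{prop:metric}). The defining inequalities have the form of the semistability conditions of Oda and Seshadri \cite{OS79}, which also underlie \cite{AP20,AAPT19,CPS23}. The difference is that the polarizations in those papers have finite support, while ours is a measure of full support. We will see that every such measure gives uniqueness.

\medskip

Below degree $g$ there is an obstruction. The \emph{cyclic edge connectivity} $c(\Gamma)$ is the least number of edges of a model whose removal leaves two components that contain cycles. It does not depend on the model, and it is $\infty$ if $\Gamma$ has no two disjoint cycles.

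\begin{theorem}\label{thm:B}
Let $d\ge0$. The map $\pi_d:\Div^d_+(\Gamma)\to W_d$ has a continuous section if and only if $d\ge g$ or $d<c(\Gamma)$. For $d<g$, this happens exactly when every class in $W_d$ contains only one semibreak divisor, and the section is then unique and selects that divisor.
\end{theorem}

For the Petersen graph, which has $g=6$ and $c=5$, there is thus a continuous section in every degree except $5$; the criterion of \cite{GST22} applies only for $d\le 2$. The criterion $d<c$ is also exact for finite graphs (Corollary~\ref{cor:finite}).

\medskip

We now turn to linear series. On an algebraic curve, the effective divisors in a nonspecial class form a projective space of dimension $d-g$. On $\Gamma$ the complete linear system $|L|$ often has larger dimension. The appropriate substitutes for projective spaces are the \emph{tropical linear series} of \cite{CDI25}, recalled in Section~\ref{sec:tls}. A tropical linear series of dimension $0$ is a single divisor. By a \emph{continuous family} of dimension $r$ on $\Pic^d(\Gamma)$ we mean a choice of an $r$-dimensional tropical linear series in each $|L|$ which is continuous for the Hausdorff topology on compact subsets of $\Div^d_+(\Gamma)$.

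\begin{theorem}\label{thm:C}
Let $d\ge g$.
\begin{enumerate}
\item There are canonical continuous families $\Lambda^r$ of dimension $r$ on $\Pic^d(\Gamma)$, for $0\le r\le d-g$, with
\[
\{\sigma(L)\}=\Lambda^0(L)\subset\Lambda^1(L)\subset\dots\subset\Lambda^{d-g}(L)\subseteq|L|.
\]
\item The series $\Lambda^{d-g}(L)$ consists of the divisors in $|L|$ that contain a break divisor.
\item The number of continuous families of dimension $r\ge 0$ on $\Pic^d(\Gamma)$ is infinite if $r<d-g$, one if $r=d-g$, and zero if $r>d-g$.
\end{enumerate}
\end{theorem}

For $d=g$ this says that break divisors give the only continuous section of $\pi_g$. In higher degree, uniqueness passes to the largest member of the flag.

\begin{example}
On a circle, $\sigma(L)$ consists of $d$ equally spaced points. Now let $\Gamma$ have two vertices $v,w$ and three edges between them, and let $d=3$. Place one point inside each edge, at distances $x_1,x_2,x_3$ from $v$. Sliding the three points at equal speed preserves the class, and all the resulting divisors are semistable for the canonical polarization. Such a divisor is equitable exactly when $x_1+x_2+x_3=\ell(\Gamma)/2$. Three points inside a single edge move in a two-dimensional part of their linear system, and the pencil $\Lambda^1(L)$ omits these divisors.
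\end{example}

\section{Definitions and background}

\subsection{Metric graphs and divisors}

Our metric graphs are compact, connected, and not a point. Models have no loops unless we say otherwise. Let $R(\Gamma)$ be the group of continuous piecewise affine functions with integer slopes. The divisor $\Delta(f)$ has as its coefficient at $p$ the sum of the incoming slopes of $f$, and $D\sim D'$ means that $D'-D=\Delta(f)$ with $f\in R(\Gamma)$. We say that $D$ \emph{contains} $E$ if $D\ge E$. The space $\Div^d_+(\Gamma)=\Gamma^d/S_d$ is compact, $\Pic^d(\Gamma)$ is a torus, and $\pi_d$ is continuous.

We use one standard fact about electrical networks (see \cite{BF06}). For $D_0,D\in\Div^d_+(\Gamma)$ there is a unique continuous piecewise affine function $f$ with real slopes such that $\Delta(f)=D-D_0$ and $\min f=0$. Its slopes are at most $d$ in absolute value, and it depends continuously on $(D_0,D)$ in the uniform norm. In particular, $|D_0|$ is homeomorphic to a compact set of functions.

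\subsection{Subgraphs}

Let $A$ be a subgraph. For $p\in A$, let $\outdeg_A(p)$ be the number of tangent directions at $p$ that leave $A$, and let $\out(A)=\sum_{p\in A}\outdeg_A(p)$. With $K=\sum_p(\val(p)-2)(p)$, counting half-edges gives
\begin{equation}\label{eq:K}
2\chi(A)=\out(A)-\deg(K|_A).
\end{equation}
Note that $\chi(\emptyset,D)=0$ and $\chi(\Gamma,D)=\deg(D)-g+1$. Let $A^\eps$ be the closed $\eps$-neighborhood of $A$. For a model $G$, a \emph{$G$-subgraph} is a union of vertices and closed edges of $G$, and $A_G$ is the largest $G$-subgraph contained in $A$.

\begin{lemma}\label{lem:basic}
Let $A$ be a subgraph and $D$ a divisor.
\begin{enumerate}
\item If $D$ is effective, then $\chi(A,D)\ge\chi(A_G,D)$.
\item For all small $\eps>0$ we have $\chi(A^\eps,D)=\chi(A,D)$. If moreover $D_n\to D$ in $\Div^d_+(\Gamma)$, then $\chi(A^\eps,D_n)=\chi(A,D)$ for all large $n$.
\end{enumerate}
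\end{lemma}

\begin{proof}
We get $A$ from $A_G$ by adding segments attached at one end, isolated segments, and isolated points. None of these lowers $\chi$, which proves (1). For small $\eps$, the set $A^\eps$ deformation retracts to $A$, and $A^\eps\setminus A$ misses $\supp(D)$. In particular the boundary of $A^\eps$ misses $\supp(D)$, and (2) follows.
\end{proof}

We call $D$ \emph{spanning} if $\chi(A,D)\ge1$ for every nonempty subgraph $A$. Taking $A$ to be a point shows that spanning divisors are effective. By Lemma~\ref{lem:basic}(2), they form a closed subset of $\Div^d_+(\Gamma)$.

\subsection{Break and semibreak divisors}

Fix a model $G$. A \emph{break divisor} is obtained by choosing a spanning tree and one point in each of the $g$ closed edges outside it. The set $\Sigma$ of break divisors is compact and independent of $G$. Choosing the points in the open edges gives a dense subset $\Sigma^\circ$. We will use the following known facts.

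\begin{proposition}\label{prop:known}\leavevmode
\begin{enumerate}
\item A divisor of degree $g$ is a break divisor if and only if it is spanning \cite[Proposition 3.3]{GST22}.
\item If $B\in\Sigma^\circ$, then $|B|=\{B\}$ \cite[Lemma 3.5]{ABKS14}.
\item For $d\le g$, every class in $W_d$ contains a semibreak divisor. If all edges of $G$ have length $1$ and the class contains a divisor supported on $V(G)$, then its semibreak divisors are supported on $V(G)$ \cite[Theorems A and C]{GST22}.
\end{enumerate}
\end{proposition}

In \cite{GST22}, part (1) is stated with open sets having finitely many components in place of subgraphs. One passes between the two forms by slightly enlarging or shrinking the set.

\subsection{Tropical linear series}\label{sec:tls}

Fix $D_0\in\Div^d_+(\Gamma)$ and write $D_f=D_0+\Delta(f)$. A \emph{module} is a nonempty set $M$ of functions $f\in R(\Gamma)$ with $D_f\ge0$ which is closed under adding constants and taking the minimum of two functions. We put $|M|=\{D_f:f\in M\}$.

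Functions $f_0,\dots,f_m$ are \emph{tropically independent} if, after constants are added to them, each $f_j$ is strictly smaller than all the others at some point. (This agrees with the usual definition by \cite[Theorem 1.6]{FJP20}.) We call a set of divisors \emph{$r$-covering} if every effective divisor of degree $r$ is contained in one of its members. The \emph{Baker--Norine rank} of $M$ is the largest $r$ for which $|M|$ is $r$-covering.

The set $|M|$ is a \emph{tropical linear series of dimension $r$} if $M$ is finitely generated, has Baker--Norine rank $r$, and its largest independent subsets have $r+1$ elements. The following facts are in \cite[\S1.2]{CDI25}; the second is due to Dupraz \cite{Dup25}.

\begin{theorem}\label{thm:tls}
Let $M$ be a finitely generated module.
\begin{enumerate}
\item The set $|M|$ is a polyhedral subset of $\Div^d_+(\Gamma)$, and the maximal size of an independent subset of $M$ exceeds the Baker--Norine rank.
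\item If $|M|$ is a tropical linear series of dimension $r$, then it has pure dimension $r$.
\end{enumerate}
\end{theorem}

\section{Measures and divisors}

\subsection{Break divisors for a measure}

Let $\mu$ be a positive Borel measure on $\Gamma$ which is nonzero on every nonempty open set and whose total mass is an integer $k\ge1$. Put $d=g-1+k$.

\begin{definition}
A divisor $D$ of degree $d$ is a \emph{$\mu$-break divisor} if $\chi(A,D)\ge\mu(A)$ for every subgraph $A$.
\end{definition}

\begin{lemma}\label{lem:mu}
The $\mu$-break divisors are spanning and form a compact subset of $\Div^d_+(\Gamma)$. If $k=1$, they are exactly the break divisors.
\end{lemma}

\begin{proof}
If $D$ is $\mu$-break and $A\ne\emptyset$, then $\chi(A,D)=\chi(A^\eps,D)\ge\mu(A^\eps)>0$ for small $\eps$, so $D$ is spanning. If $\mu$-break divisors $D_n$ converge to $D$, then $\chi(A,D)=\chi(A^\eps,D_n)\ge\mu(A)$ for small $\eps$ and large $n$. Finally, for $k=1$ every spanning divisor of degree $g$ is $\mu$-break, and Proposition~\ref{prop:known}(1) applies.
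\end{proof}

Fix a model $G$, orient its edges, and identify each open edge $e$ with $(0,\ell_e)$. A \emph{form} is a collection $a=(a_e)$ of functions of bounded variation on the open edges. Let $\partial a$ be the signed measure which equals the distributional derivative $-da_e$ on each open edge and has mass
\[
\sum_{e\text{ ends at }v}a_e(\ell_e-)\ -\sum_{e\text{ starts at }v}a_e(0+)
\]
at each vertex $v$. This definition is unchanged by refinement, and $\partial(f')=\Delta(f)$. A form that is constant on each edge is a real $1$-chain, and $\partial$ is then the usual boundary map.

The contributions of one function $a_e$ to $\partial a$ add up to zero, so $\partial a$ has total mass zero. After refining $G$ so that a given subgraph $A$ is a $G$-subgraph, we also see that only the directions leaving $A$ contribute to $(\partial a)(A)$. Hence
\begin{equation}\label{eq:flux}
|(\partial a)(A)|\le\out(A)\cdot\sup|a|.
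\end{equation}

\begin{theorem}\label{thm:mu}
Every class of degree $d$ contains exactly one $\mu$-break divisor.
\end{theorem}

For existence we solve the problem with real slopes and then round them. This is in the spirit of the nearest lattice point constructions of \cite{OS79}.

\begin{proof}
\emph{Existence.} Let $D_1$ have degree $d$, and choose $G$ with $\supp(D_1)\subseteq V(G)$. The measure $\mu+\frac12K-D_1$ has total mass zero. We look for a form $\alpha$ with
\begin{equation}\label{eq:alpha}
\partial\alpha=\mu+\tfrac12K-D_1,\qquad \alpha_e(x)=c_e-\mu\bigl((0,x)\bigr).
\end{equation}
For $c=0$, the two sides of the first equation differ by a measure of total mass zero on $V(G)$. As $G$ is connected, this measure is the boundary of a real $1$-chain. So a solution $c\in\RR^{E(G)}$ exists, and we are free to add to it any element of $H=H_1(G,\RR)$.

Let $\phi(t)=\max_{n\in\ZZ}(nt-n^2/2)$. This function is convex and satisfies $\phi(t)\ge t^2/2-1/8$. Its left and right derivatives are $\lceil t-\frac12\rceil$ and $\lfloor t+\frac12\rfloor$. The convex function
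\[
F(z)=\sum_e\int_0^{\ell_e}\phi(\alpha_e(x)+z_e)\,dx,\qquad z\in\RR^{E(G)},
\]
tends to infinity with $|z|$, so it attains a minimum on $H$. After changing $c$, we may assume that this happens at $0$. Then $F$ has a subgradient $y$ at $0$ which is orthogonal to $H$ for the standard inner product. Its coordinates satisfy
\[
\int_0^{\ell_e}s_e^-\ \le\ y_e\ \le\ \int_0^{\ell_e}s_e^+,\qquad\text{where } s_e^-=\lceil\alpha_e-\tfrac12\rceil,\quad s_e^+=\lfloor\alpha_e+\tfrac12\rfloor .
\]
Since $\alpha_e$ is bounded and monotone, $s_e^\pm$ are integer-valued step functions. Let $s_e$ equal $s_e^+$ before some point of $[0,\ell_e]$ and $s_e^-$ after it. By the intermediate value theorem, we can choose that point so that $\int s_e=y_e$.

Because $y\perp H$, the form $s$ has integral zero around every cycle. Hence $s=f'$, away from finitely many points, for some $f\in R(\Gamma)$. Put $D=D_1+\Delta(f)$. By \eqref{eq:alpha} we have $D-\mu-\frac12K=\partial(s-\alpha)$, and $|s-\alpha|\le\frac12$. By \eqref{eq:K} and \eqref{eq:flux}, every subgraph $A$ satisfies
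\[
\chi(A,D)-\mu(A)=\tfrac12\out(A)+\bigl(\partial(s-\alpha)\bigr)(A)\ge0 .
\]

\emph{Uniqueness.} Suppose that $D$ and $D'=D+\Delta(f)$ are both $\mu$-break and that $f$ is not constant. Take a model whose vertices include both supports, so that $f$ is affine on edges. Choose an open interval $I\subset f(\Gamma)$ containing no value of $f$ at a vertex. For $t\in I$ put $A_t=\{f\le t\}$ and $B_t=\{f\ge t\}$. These meet in $n\ge1$ points, none of them a vertex, so
\[
\chi(A_t,D)+\chi(B_t,D)=k+n.
\]
The degree of $\Delta(f)$ on $A_t$ is minus the sum of the $n$ slopes of $f$ leaving $A_t$, so it is at most $-n$. Thus $\chi(A_t,D')+\chi(B_t,D)\le k$. Neither summand depends on $t\in I$. For $t<t'$ in $I$ we obtain
\[
k\ge\chi(A_{t'},D')+\chi(B_t,D)\ge\mu(A_{t'})+\mu(B_t)=k+\mu(\{t\le f\le t'\})>k,
\]
a contradiction.
\end{proof}

\subsection{Equitable divisors}

Let $\lambda$ be the length measure on $\Gamma$, scaled to have total mass $1$.

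\begin{proof}[Proof of Theorem~\ref{thm:A}]
The equitable divisors of degree $d$ are the $\mu$-break divisors for $\mu=(d-g+1)\lambda$. By Lemma~\ref{lem:mu} and Theorem~\ref{thm:mu}, they form a compact subset of $\Div^d_+(\Gamma)$ which $\pi_d$ maps bijectively onto $\Pic^d(\Gamma)$. The inverse map $\sigma$ is therefore continuous.
\end{proof}

\begin{proposition}\label{prop:cut}
Let $D$ have degree $d\ge g$ and be supported at points of valence two. Then $D$ is equitable if and only if it is a sum of $d$ distinct points which cut $\Gamma$ into $k=d-g+1$ trees of equal length.
\end{proposition}

\begin{proof}
Let $D$ be equitable, hence effective, with $n\le d$ points in its support. Cutting at these points gives connected pieces $\Gamma_j$ with $\sum\chi(\Gamma_j)=1-g+n\le k$. Exhausting $\Gamma_j\setminus\supp(D)$ by subgraphs shows that $\chi(\Gamma_j)\ge k\lambda(\Gamma_j)>0$. The numbers $k\lambda(\Gamma_j)$ add up to $k$. So $n=d$ and $\chi(\Gamma_j)=k\lambda(\Gamma_j)=1$ for all $j$.

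Conversely, suppose that $D$ cuts $\Gamma$ as stated. Then $\chi(A,D)$ is the Euler characteristic of the preimage of $A$ in the disjoint union of the trees. This is at least the number of trees that meet $A$, which is at least $k\lambda(A)$.
\end{proof}

\begin{remark}
For $d>g$, a canonical representative of a class on a finite graph cannot always be supported on vertices: consider a single edge and $d=1$.
\end{remark}

\begin{remark}
If effectivity is not required, Theorem~\ref{thm:A} gives canonical representatives in lower degrees too. When $\Gamma$ is not a circle, let $V$ be the sum of its points of valence other than two. Then take $\sigma(L+nV)-nV$, where $n\ge0$ is minimal with $\deg(L+nV)\ge g$. On a circle, take $-\sigma(-L)$ in negative degree. The only case left is degree $0$ on a circle. There no canonical choice exists, since rotations fix every class and the only divisor fixed by all of them is $0$.
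\end{remark}

\subsection{Varying the metric}

Let $G$ be a finite connected graph of genus $g$, with each edge identified with $[0,1]$. The metric graphs $\Gamma_\ell$ given by positive length vectors $\ell$ then all have the same underlying space $G$. We also allow some, but not all, of the lengths to vanish. In that case let $\kappa:G\to\Gamma_\ell$ contract the edges of length zero, and let $W$ be the divisor whose coefficient at $p$ is the genus of $\kappa^{-1}(p)$. For positive $\ell$, the map $\kappa$ is the identity and $W=0$.

\begin{proposition}\label{prop:metric}
Let positive length vectors $\ell_n$ converge to $\ell\neq0$, and let effective divisors $D_n$ of degree $d\ge g$ converge to $D$ on $G$. Let $D_n'$ be the equitable divisor equivalent to $D_n$ on $\Gamma_{\ell_n}$. Then $\kappa_*D_n'$ converges to $W+\sigma([\kappa_*D-W])$.
\end{proposition}

\begin{proof}
By compactness we may pass to a subsequence and assume that $D'_n\to D'$. Write $D_n'-D_n=\partial s_n$, where $s_n$ is the slope of a function in $R(\Gamma_{\ell_n})$. On each edge, $s_n$ is an integer-valued step function bounded by $d$, with at most $2d$ jumps. Along a further subsequence its values are constant and its jump points converge. The limit form $s$ satisfies $\partial s=D'-D$, and the vector $(\ell_e\int_0^1s_e)_e$ is orthogonal to $H_1(G,\RR)$. So $s$ integrates to a function in $R(\Gamma_\ell)$, and $\kappa_*D'\sim\kappa_*D$.

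Let $A$ be a subgraph of $\Gamma_\ell$. Then $\chi(\kappa^{-1}A)=\chi(A)-\deg(W|_A)$. By Lemma~\ref{lem:basic}(2),
\[
\chi(A,\kappa_*D'-W)=\chi(\kappa^{-1}A,D')\ge(d-g+1)\lim_n\frac{\ell_n(\kappa^{-1}A)}{\ell_n(G)}=(d-g+1)\frac{\ell(A)}{\ell(\Gamma_\ell)} .
\]
Since $\Gamma_\ell$ has genus $g-\deg(W)$, this says that $\kappa_*D'-W$ is equitable.
\end{proof}

\section{Cuts and divisors}

\subsection{Uniqueness of semibreak divisors}

\begin{theorem}\label{thm:semi}
Let $0\le d<g$. There are two distinct linearly equivalent semibreak divisors of degree $d$ if and only if $d\ge c(\Gamma)$.
\end{theorem}

\begin{proof}
\emph{Necessity.} Let $D$ and $D'=D+\Delta(f)$ be distinct semibreak divisors. As in \cite{ABKS14,GST22}, we consider the set $Z$ where $f$ is minimal. For $p\in Z$ we have $\Delta(f)(p)\le-\outdeg_Z(p)$. Since $D'$ is effective,
\[
\out(Z)\le\deg(D|_Z)\le d.
\]
Let $B\ge D$ be a break divisor, and let $Y=\{p:\dist(p,Z)\ge\eps\}$. For small $\eps$, the set $Y$ is nonempty and the complement of $Z\cup Y$ consists of $\out(Z)$ open segments missing $\supp(B)$. As $B$ is spanning,
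\[
1=\chi(\Gamma,B)=\chi(Z,B)+\chi(Y,B)-\out(Z)\ge\chi(Z)+1 .
\]
So $Z$ contains a cycle. By symmetry, so does the set where $f$ is maximal. In a model on whose edges $f$ is affine, the edges leaving $Z$ separate these two cycles. Hence $c(\Gamma)\le\out(Z)\le d$.

\medskip

\emph{Sufficiency.} Suppose that $c=c(\Gamma)\le d<g$. Pruning a leaf edge changes neither $g$ nor $c$, and equivalent semibreak divisors on the pruned graph remain so on $\Gamma$. We may therefore assume that $\Gamma$ has a model $G$, possibly with loops, in which every valence is at least $3$.

Let $e_1,\dots,e_c$ be edges whose removal leaves components $S$ and $S'$ containing cycles. By minimality every $e_i$ joins $S$ to $S'$. So there are no other components, and
\[
g=g(S)+g(S')+c-1 .
\]
Suppose that a vertex $v$ lies on a cycle of $S$ and a vertex $v'$ lies on a cycle of $S'$. Some spanning tree of $S$ omits an edge at $v$, so $S$ has a break divisor $(v)+E$ supported on vertices, with $E\geq 0$. Likewise $S'$ has a break divisor $(v')+E'$. Joining the two spanning trees by $e_j$, we see that
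\begin{equation}\label{eq:glue}
(v)+(v')+E+E'+\sum_{i\ne j}(q_i)\quad\text{is a break divisor for all $j$ and all }q_i\in\bar e_i .
\end{equation}
We will choose $v,v'$ and distinct equivalent effective divisors $P,P'$ of degree $c$ such that $P+E+E'$ and $P'+E+E'$ are semibreak. These have degree $g-1$. Deleting the same $g-1-d$ points of $E+E'$ from both will then finish the proof.

\smallskip

(1) \emph{The case $c=1$.} Extend $e_1$ to a maximal path of bridges, with ends $v\in S$ and $v'\in S'$. Each end meets an edge that is not a bridge, so it lies on a cycle on its own side. Take $P=(v)$ and $P'=(v')$. These are equivalent, and \eqref{eq:glue} applies.

\smallskip

(2) \emph{The case $c\ge2$.} We claim that the end $v\in S$ of $e_1$ lies on a cycle of $S$. If not, then each of the components $S_1,\dots,S_m$ of the graph $S-v$ is joined to $v$ by a single edge, and one of them, say $S_1$, contains a cycle. At least $c$ edges of $G$ leave $S_1$, so $e_2,\dots,e_c$ all end in $S_1$. Then $m=\val(v)-1\ge2$, and only one edge of $G$ leaves $S_2$. Since all valences are at least $3$, the graph $S_2$ contains a cycle. This gives $c=1$, a contradiction. In the same way, the end $v'\in S'$ of $e_2$ lies on a cycle of $S'$.

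Fix $0<\eps\le\min_i\ell(e_i)$. In each $\bar e_i$ choose a segment of length $\eps$, with ends $p_i$ nearer to $S$ and $p_i'$ nearer to $S'$, in such a way that $p_1=v$ and $p_2'=v'$. Take $P=\sum(p_i)$ and $P'=\sum(p_i')$. Then $P'-P=\Delta(f)\ne0$, where $f$ has slope $1$ on these segments and slope $0$ elsewhere. Now apply \eqref{eq:glue}, with $j=1$ for $P$ and with $j=2$ for $P'$.
\end{proof}

\subsection{Continuous sections}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:A} we may assume that $d<g$. The set $\Sigma_d$ of semibreak divisors of degree $d$ is compact, and it maps onto $W_d$ by Proposition~\ref{prop:known}(3). If $\pi_d$ is injective on $\Sigma_d$, the inverse map is a continuous section.

Conversely, let $\tau$ be a continuous section. If $0\le D\le B$ with $B\in\Sigma^\circ$, then $|D|=\{D\}$ by Proposition~\ref{prop:known}(2). Such divisors are dense in $\Sigma_d$, so $\tau(\pi_d(D))=D$ for all $D\in\Sigma_d$. Hence $\pi_d$ is injective on $\Sigma_d$ and $\tau$ is its inverse. By Theorem~\ref{thm:semi}, this injectivity is equivalent to $d<c(\Gamma)$.
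\end{proof}

\subsection{Finite graphs}

Regard a finite connected graph $G$ as a metric graph with edges of length $1$, and call a divisor \emph{integral} if it is supported on $V(G)$.

\begin{corollary}\label{cor:finite}
Let $0\le d<g$. Every effective integral divisor of degree $d$ is equivalent to exactly one integral semibreak divisor if and only if $d<c(G)$.
\end{corollary}

\begin{proof}
Existence is Proposition~\ref{prop:known}(3), and uniqueness for $d<c(G)$ follows from Theorem~\ref{thm:semi}. If $d\ge c(G)$, run the construction in the proof of that theorem with $\eps=1$, choosing the segments to be edges of the given graph. Both resulting divisors are integral.
\end{proof}

\section{The canonical flag of linear series}

\subsection{The construction}

Fix a spanning divisor $D_0$ of degree $d$, put $k=d-g+1$, and let $0\le r<k$. As before, $D_f=D_0+\Delta(f)$. Let $Z(f)$ be the set where $f$ is minimal.

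\begin{definition}\label{def:M}
Let $M^r=M^r(D_0)$ be the set of $f\in R(\Gamma)$ such that $D_f$ is spanning and
\[
\chi(A,D_f)\ge k-r\qquad\text{for every subgraph }A\supseteq Z(f).
\]
For $L\in\Pic^d(\Gamma)$ we put $\Lambda^r(L)=|M^r(\sigma(L))|$.
\end{definition}

The definition is modeled on the truncation of a matroid. Note that $0\in M^0\subseteq M^1\subseteq\cdots$, and that $|M^{k-1}|$ consists of all spanning divisors equivalent to $D_0$.

\begin{lemma}\label{lem:closed}
The pairs $(D_0,D)$ with $D_0$ spanning and $D\in|M^r(D_0)|$ form a closed subset of $\Div^d_+(\Gamma)^2$.
\end{lemma}

\begin{proof}
Linear equivalence and being spanning are closed conditions. Let $(D_{0,n},D_n)$ be such pairs converging to $(D_0,D)$. The corresponding functions $f_n$, normalized to have minimum $0$, converge uniformly to the function $f$ of the limit. If $A\supseteq Z(f)$ and $\eps>0$, then $A^\eps\supseteq Z(f_n)$ for large $n$. By Lemma~\ref{lem:basic}(2), $\chi(A,D)=\chi(A^\eps,D_n)\ge k-r$ for small $\eps$ and large $n$.
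\end{proof}

The next lemma describes how $\chi$ behaves when we take a minimum of functions.

\begin{lemma}\label{lem:min}
Let $f_0,\dots,f_m\in R(\Gamma)$ and $h=\min_jf_j$. Let $A$ be a subgraph and $X\subseteq A$ a finite set. There are subgraphs $A_0,\dots,A_m$ with
\[
\chi(A,D_h)\ge\sum_{j=0}^m\chi(A_j,D_{f_j}),
\]
such that $A_0=A\cap\{f_0=h\}$ and each $A_j$ contains every point of $X$ at which $f_j$ alone attains the minimum.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Put $u=\min(f_1,\dots,f_m)$ and $Y=\{f_0\le u\}$, so that $A_0=A\cap Y$. Let $A'=A\cap\{f_0\ge u+\eps\}$, where $\eps$ is so small that the following holds. The set $\{0<f_0-u<\eps\}$ is a disjoint union of open segments, one for each direction leaving $Y$. These segments miss $X$ and $\supp(D_h)$, and each lies in $A$ or is disjoint from $A$. If $n$ of them lie in $A$, then
\[
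\chi(A,D_h)=\chi(A_0,D_h)+\chi(A',D_h)-n .
\]
On $A'$ we have $D_h=D_u$. The function $h-f_0$ vanishes on $Y$ and has slope at most $-1$ in each direction leaving $Y$. So $D_h(p)\ge D_{f_0}(p)+\outdeg_Y(p)$ for $p\in Y$, and summing over $A_0$ gives $\chi(A_0,D_h)\ge\chi(A_0,D_{f_0})+n$. Therefore
\[
\chi(A,D_h)\ge\chi(A_0,D_{f_0})+\chi(A',D_u).
\]
Now apply the induction hypothesis to $f_1,\dots,f_m$, the subgraph $A'$, and the set $X\setminus Y$.
\end{proof}

\begin{proposition}\label{prop:module}
The set $M^r$ is a module, and its independent subsets have at most $r+1$ elements.
\end{proposition}

\begin{proof}
Clearly $M^r$ is stable under adding constants. Let $f_0,\dots,f_m\in M^r$ and $h=\min_j f_j$, numbered so that $\min f_0=\min h$. Then $Z(f_0)\subseteq Z(h)\cap\{f_0=h\}$. In Lemma~\ref{lem:min}, the term $\chi(A_j,D_{f_j})$ is zero if $A_j$ is empty and at least $1$ otherwise. If $A\supseteq Z(h)$, then $A_0\supseteq Z(f_0)$, so the term with $j=0$ is at least $k-r$.

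First take $m=1$. Any point of $X$ lies in $A_0$ or $A_1$. Taking $X$ to be one point of $A$, we get $\chi(A,D_h)\ge1$ for $A\ne\emptyset$, and $\chi(A,D_h)\ge k-r$ for $A\supseteq Z(h)$. So $h\in M^r$.

Now suppose that each $f_j$ alone attains the minimum at some point $x_j$. Take $A=\Gamma$ and $X=\{x_0,\dots,x_m\}$. All $A_j$ are nonempty, so $k=\chi(\Gamma,D_h)\ge(k-r)+m$. Thus $m\le r$.
\end{proof}

\subsection{Rank and finite generation}

In the next proof we minimize an integral, as in Luo's canonical projections \cite{Luo13}, and we fire an extremal set, as in \cite[\S4]{ABKS14}.

\begin{proposition}\label{prop:cover}
The set $|M^r|$ is $r$-covering.
\end{proposition}

\begin{proof}
Let $E$ be effective of degree $r$. Let $N$ be the set of $f\in R(\Gamma)$ such that $\min f=0$ and $D_f-E$ is spanning. It is compact, and it is nonempty by Theorem~\ref{thm:A} and Lemma~\ref{lem:mu}, since $d-r\ge g$. Choose $f\in N$ minimizing $\int f\,d\lambda$, and put $D'=D_f-E$. We claim that $\chi(A,D')\ge k-r$ for every subgraph $A\supseteq Z(f)$. As $D_f\ge D'$, this gives $f\in M^r$, and $D_f$ contains $E$.

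Suppose that the claim fails for some $A$. Choose a model $G$ for which $A$ is a $G$-subgraph and whose vertex set $V$ contains the supports of $D_0$ and $D_f$. For $S\subseteq V$, let $G[S]$ be the induced subgraph and write $\chi(S,D')=\chi(G[S],D')$. For disjoint $S,T\subseteq V$, let $e(S,T)$ count the edges between them.

Among the sets $S\supseteq V\cap Z(f)$ minimizing $\chi(S,D')$, choose a maximal one. Then
\[
\chi(S,D')\le\chi(V\cap A,D')\le\chi(A,D')<k-r=\chi(V,D'),
\]
so $T=V\setminus S$ is nonempty. By the choice of $S$,
\begin{equation}\label{eq:T}
\chi(T',D')-e(S,T')=\chi(S\cup T',D')-\chi(S,D')\ge1\qquad(\emptyset\ne T'\subseteq T).
\end{equation}
Let $h=\min(\eps,\dist(\cdot,G[T]))$ for a small $\eps>0$, and put $D''=D'+\Delta(h)$. For each edge between $T$ and $S$, this moves one chip from the end in $T$ into the open edge. By \eqref{eq:T} for single vertices, $D''$ is effective.

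Let $A'$ be a nonempty $G$-subgraph, with vertices $S'\subseteq S$ and $T'\subseteq T$. Each edge of $A'$ between $S'$ and $T'$ contains one chip of $D''$, so it contributes zero to $\chi(A',D'')$. Hence
\[
\chi(A',D'')\ge\chi(S',D')+\bigl(\chi(T',D')-e(S,T')\bigr)\ge1,
\]
by \eqref{eq:T} and because $D'$ is spanning. By Lemma~\ref{lem:basic}(1), $D''$ is spanning.

The function $f$ is affine on edges and positive on $T$, so it is positive on $G[T]$. For small $\eps$, the function $f+h-\eps$ is therefore nonnegative and agrees with $f$ on $S$. So it lies in $N$. Its integral is smaller than that of $f$, a contradiction.
\end{proof}

Finite generation is proved by adapting the argument of Haase, Musiker, and Yu \cite{HMY12} for complete linear systems.

\begin{proposition}\label{prop:fg}
The module $M^r$ is finitely generated.
\end{proposition}

\begin{proof}
Fix a model $G$ whose vertex set $V$ contains $\supp(D_0)$. If $D_f$ is effective, then $f$ is concave on every edge. So $Z(f)$ is a $G$-subgraph, and it is disjoint from $P_f=\supp(D_f)\setminus V$. By Lemma~\ref{lem:basic}(1), the conditions of Definition~\ref{def:M} need only be checked on $G$-subgraphs. Whether such an $f$ lies in $M^r$ thus depends only on $Z(f)$ and on the degree of $D_f$ at each vertex and on each open edge.

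Call $f\in M^r$ \emph{extremal} if it is not the minimum of two elements of $M^r$ different from $f$.

\smallskip
\textbf{Claim.} If $f$ is extremal, every component of $\Gamma\setminus P_f$ meets $Z(f)$.
\smallskip

Suppose that some component misses $Z(f)$. Its closure $X$ also misses $Z(f)$. Let $X'$ be the closure of $\Gamma\setminus X$, so that $X\cap X'\subseteq P_f$. For small $\eps>0$ put
\[
f_1=f+\min(\eps,\dist(\cdot,X)),\qquad f_2=f+\min(\eps,\dist(\cdot,X')).
\]
Each $D_{f_i}$ is obtained from $D_f$ by moving one chip from each point of $X\cap X'$ within its open edge. We have $Z(f_2)=Z(f)$ because $Z(f)\subseteq X'$. We have $Z(f_1)=Z(f)$ because $f_1=f+\eps$ outside $X^\eps$, while $f>\min f+\eps$ on $X^\eps$. So $f_1,f_2\in M^r$. Both differ from $f$, and $f=\min(f_1,f_2)$. This proves the claim.

\smallskip

For extremal $f$, each component of $\Gamma\setminus P_f$ therefore contains a vertex in $Z(f)$. It follows that each edge contains at most one point of $P_f$, and that each vertex is joined to $V\cap Z(f)$ by a path of edges on which $f$ is affine. So $f-\min f$ is determined by the set $V\cap Z(f)$ and the slopes of $f$ at the two ends of each edge. These slopes are integers bounded by $d$. Hence there are finitely many extremal functions up to constants.

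It remains to see that they generate. Let $f\in M^r$ and $x\in\Gamma$. The set of $h\in M^r$ with $h\ge f$ and $h(x)=f(x)$ is nonempty, and it is compact by Lemma~\ref{lem:closed}. Let $h_x$ maximize $\int h\,d\lambda$ on it. If $h_x=\min(h_1,h_2)$ with $h_i\in M^r$, then one of the $h_i$ lies in this set, and so it equals $h_x$. Thus $h_x$ is extremal. Since $\min(h_x-f)=0$, only finitely many functions $h_x$ occur, and $f$ is their minimum.
\end{proof}

By Propositions~\ref{prop:module}, \ref{prop:cover}, and \ref{prop:fg}, together with Theorem~\ref{thm:tls}(1), we obtain:

\begin{corollary}\label{cor:tls}
The set $|M^r|$ is a tropical linear series of dimension $r$.
\end{corollary}

\subsection{Continuity and uniqueness}

Both properties follow from a consequence of pure-dimensionality.

\begin{lemma}\label{lem:rigid}
A tropical linear series $\Lambda$ of dimension $r$ has no proper closed $r$-covering subset.
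\end{lemma}

\begin{proof}
Fix a model. The polyhedral structure on $\Div^d_+(\Gamma)$ has one open cell for each pattern of multiplicities at the vertices and along the edges. The coordinates on a cell are the positions of the distinct points of the support that lie in open edges.

Let $\Lambda'\subsetneq\Lambda$ be closed. By Theorem~\ref{thm:tls}, there is a $D\in\Lambda\setminus\Lambda'$ near which $\Lambda$ is an $r$-dimensional affine subspace of one cell. Choose $r$ of the coordinates which are independent on this subspace, and let $E$ be the sum of the corresponding points of $D$. A nearby member of $\Lambda$ that contains $E$ has the same $r$ coordinates. So $D$ is an isolated point of $\Lambda_E=\{D'\in\Lambda:D'\ge E\}$.

But $\Lambda_E$ is connected, because two members $D_f$ and $D_h$ are joined within it by the path $t\mapsto D_{\min(f,h+t)}$. Hence $\Lambda_E=\{D\}$, and no member of $\Lambda'$ contains $E$.
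\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(1) The sets $\Lambda^r(L)$ are nested and depend only on $\Gamma$ and $L$. They are tropical linear series of dimension $r$ by Corollary~\ref{cor:tls}. Since $\sigma(L)\in\Lambda^0(L)$, Lemma~\ref{lem:rigid} gives $\Lambda^0(L)=\{\sigma(L)\}$.

For continuity, let $L_n\to L$. The space of nonempty compact subsets of $\Div^d_+(\Gamma)$ is compact, so it suffices to show that every subsequential limit $\Lambda'$ of $\Lambda^r(L_n)$ equals $\Lambda^r(L)$. By Lemma~\ref{lem:closed} and the continuity of $\sigma$, we have $\Lambda'\subseteq\Lambda^r(L)$. A limit of divisors containing a fixed $E$ contains $E$, so $\Lambda'$ is $r$-covering. Lemma~\ref{lem:rigid} gives equality.

(2) Put $r=d-g$. The divisors in $|L|$ of the form $B+E$, with $B\in\Sigma$ and $E\in\Div^r_+(\Gamma)$, form a compact set. They are spanning, so they lie in $\Lambda^r(L)$. This set is $r$-covering, because each class $L-[E]$ contains a break divisor. By Lemma~\ref{lem:rigid} it is all of $\Lambda^r(L)$.

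(3) Let $B\in\Sigma^\circ$ and $E\in\Div^{d-g}_+(\Gamma)$. By Proposition~\ref{prop:known}(2), the only member of $|B+E|$ containing $E$ is $B+E$. In particular no member contains $E+(p)$ when $p\notin\supp(B)$. So there is no family of dimension $r>d-g$.

If $\Lambda'$ is a continuous family of dimension $d-g$, the same observation shows that $B+E\in\Lambda'([B+E])$. By continuity this holds for all $B\in\Sigma$. Part (2) now gives $\Lambda^{d-g}(L)\subseteq\Lambda'(L)$ for every $L$, and Lemma~\ref{lem:rigid} gives equality.

Finally let $r<d-g$. For each $p\in\Gamma$, the rule $L\mapsto(p)+\Lambda^r(L-[(p)])$ is a continuous family of dimension $r$ in which every divisor contains $(p)$. A given family has at most $d$ such common points, so infinitely many different families arise.
\end{proof}

\begin{thebibliography}{ABKS14}

\bibitem[AAPT19]{AAPT19} A.~Abreu, S.~Andria, M.~Pacini, and D.~Taboada, \emph{A universal tropical Jacobian over $M_g^{\mathrm{trop}}$}, arXiv:1912.08675.

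\bibitem[AP20]{AP20} A.~Abreu and M.~Pacini, \emph{The universal tropical Jacobian and the skeleton of the Esteves' universal Jacobian}, Proc. Lond. Math. Soc. \textbf{120} (2020); arXiv:1806.05527.

\bibitem[ABKS14]{ABKS14} Y.~An, M.~Baker, G.~Kuperberg, and F.~Shokrieh, \emph{Canonical representatives for divisor classes on tropical curves and the Matrix-Tree Theorem}, Forum Math. Sigma \textbf{2} (2014), e24.

\bibitem[BF06]{BF06} M.~Baker and X.~Faber, \emph{Metrized graphs, Laplacian operators, and electrical networks}, Contemp. Math. \textbf{415} (2006).

\bibitem[CDI$^+$25]{CDI25} C.-W.~Chang, M.~Dupraz, H.~Iriarte, D.~Jensen, D.~Karp, S.~Payne, and J.~Wang, \emph{Tropical linear series and matroids}, arXiv:2508.20062.

\bibitem[CPS23]{CPS23} K.~Christ, S.~Payne, and J.~Shen, \emph{Compactified Jacobians as Mumford models}, Trans. Amer. Math. Soc. \textbf{376} (2023).

\bibitem[Dup25]{Dup25} M.~Dupraz, \emph{Tropical linear systems and the realizability problem}, arXiv:2506.21268.

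\bibitem[FJP20]{FJP20} G.~Farkas, D.~Jensen, and S.~Payne, \emph{The Kodaira dimensions of $\overline{\mathcal M}_{22}$ and $\overline{\mathcal M}_{23}$}, arXiv:2005.00622.

\bibitem[GST22]{GST22} A.~Gross, F.~Shokrieh, and L.~T\'othm\'er\'esz, \emph{Effective divisor classes on metric graphs}, Math. Z. \textbf{302} (2022). Numbering as in arXiv:1807.00843.

\bibitem[HMY12]{HMY12} C.~Haase, G.~Musiker, and J.~Yu, \emph{Linear systems on tropical curves}, Math. Z. \textbf{270} (2012); arXiv:0909.3685.

\bibitem[Luo13]{Luo13} Y.~Luo, \emph{Tropical convexity and canonical projections}, arXiv:1304.7963.

\bibitem[MZ08]{MZ08} G.~Mikhalkin and I.~Zharkov, \emph{Tropical curves, their Jacobians and theta functions}, Contemp. Math. \textbf{465} (2008), 203--230.

\bibitem[OS79]{OS79} T.~Oda and C.~S.~Seshadri, \emph{Compactifications of the generalized Jacobian variety}, Trans. Amer. Math. Soc. \textbf{253} (1979), 1--90.

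\end{thebibliography}

\end{document}
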